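\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmain}{Theorem~\ref{th:main}}
\newtheorem*{thder}{Theorem~\ref{th:derivative}}
\newtheorem*{thhur}{Theorem~\ref{th:hurwitz}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\PF}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}

\title[Total positivity at infinity]
{Total positivity at infinity of Toeplitz and Hurwitz matrices of power series}
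\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe all real power series whose Toeplitz matrices are totally positive at infinity.
Suppose that the solid minors of order at least~$N$ lying at least~$K$ steps above the diagonal
are positive, up to trivial sign factors. We prove that the series then converges to a rational
function of type~$(K,N)$ times the generating function of a P\'olya frequency sequence. Both
degree bounds are sharp. Conversely, every non-rational product of this kind has the stated
property for some~$K$ and~$N$. This extends the theorem of Aissen, Edrei, Schoenberg and
Whitney to functions with finitely many arbitrarily placed zeros and poles. We deduce the
corresponding extension of the criterion of Asner, Kemperman and Dyachenko for infinite Hurwitz
matrices. The proofs rest on the fact that positivity turns one of the recurrences of the
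Pad\'e table into an averaging process.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The signs of the minors of a Toeplitz or a Hurwitz matrix carry precise information about the
power series generating it. The classical criteria require \emph{all} minors to be nonnegative,
and conclude that \emph{all} zeros and poles lie in prescribed sets. The Routh--Hurwitz theory
of quadratic forms is more flexible: ignoring the first few determinants there amounts to
allowing finitely many misplaced zeros. In this paper we show that total positivity has the
same flexibility (Theorem~\ref{th:main}), and apply this fact to the distribution of zeros.

A matrix is \emph{totally nonnegative} if it has no negative minors. With a real formal power
series $f(z)=\sum_{k\ge0}f_kz^k$ we associate the Toeplitz and the Hurwitz matrices
\[
T(f)=(f_{j-i})_{i,j=0}^\infty,\qquad \mathcal H_f=(f_{2j-i})_{i,j=0}^\infty,
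\qquad\text{where } f_k=0\text{ for }k<0 .
\]
The cases in which they are totally nonnegative are known.

\begin{theorem}[Aissen, Edrei, Schoenberg, Whitney \cite{AESW,ASW,Edrei}; see
also~\cite{Thoma}]\label{th:AESW}
Let $f_0=1$. The matrix $T(f)$ is totally nonnegative if and only if $f$ converges near the
origin to a function
\begin{equation}\label{eq:PF}
e^{\gamma z}\,\frac{\prod_\nu\left(1+\frac z{\alpha_\nu}\right)}
{\prod_\mu\left(1-\frac z{\beta_\mu}\right)},\qquad
\gamma\ge0,\quad \alpha_\nu,\beta_\mu>0,\quad
\sum_\nu\frac1{\alpha_\nu}+\sum_\mu\frac1{\beta_\mu}<\infty .
\end{equation}
\end{theorem}

\begin{theorem}[{Dyachenko \cite[Theorem~1.1]{Dy}; for polynomials
see~\cite{Asner,Kemperman}}]\label{th:Dy}
Let $f_0=1$. The matrix $\mathcal H_f$ is totally nonnegative if and only if $f$ converges near
the origin to a function
\begin{equation}\label{eq:Hform}
e^{\gamma_1z+\gamma_2z^2}\,
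\frac{\prod_\mu\left(1+\frac z{x_\mu}\right)
\prod_\nu\left(1+\frac z{\alpha_\nu}\right)\left(1+\frac z{\overline\alpha_\nu}\right)}
{\prod_\lambda\left(1-\frac{z^2}{y_\lambda^2}\right)},
\end{equation}
where $\gamma_1,\gamma_2\ge0$, $x_\mu,y_\lambda>0$, $\Re\alpha_\nu\ge0$, $\Im\alpha_\nu>0$, and
the sums of $x_\mu^{-1}$, $\Re\alpha_\nu^{-1}$, $|\alpha_\nu|^{-2}$ and $y_\lambda^{-2}$ are
finite.
\end{theorem}

We use only the solid minors of $T(f)$ and the Hurwitz determinants,
\[
D_{k,n}=D_{k,n}(f)\coloneqq\det(f_{k+j-i})_{i,j=1}^n,\qquad
\Delta_n\coloneqq\det(f_{2j-i})_{i,j=1}^n,\qquad k,n\ge0,
\]
where $D_{k,0}=\Delta_0=1$. Thus $n$ is the order of the minor $D_{k,n}$, and $k$ is its
distance from the main diagonal.

\begin{definition}
The matrix $T(f)$ is \emph{eventually sign-regular} if there are integers $K,N\ge0$ and numbers
$\varepsilon_0\in\{0,1,-1\}$, $\varepsilon_1,\varepsilon_2\in\{1,-1\}$ such that
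\begin{equation}\label{eq:signs}
\sign D_{k,n}=\varepsilon_0\,\varepsilon_1^k\,\varepsilon_2^n
\quad\text{for all }k\ge K,\ n\ge N .
\end{equation}
If \eqref{eq:signs} holds with $\varepsilon_0\ne0$, we call $T(f)$ \emph{$(K,N)$-positive}.
Likewise, the sequence $(\Delta_n)$ is \emph{eventually sign-regular} if
$\sign\Delta_n=\varepsilon_0\varepsilon_1^n$ for some such $\varepsilon_0,\varepsilon_1$ and all
large~$n$.
\end{definition}

\begin{remark}\label{rem:trivial}
The basic case of~\eqref{eq:signs} is $D_{k,n}>0$. The factors $\varepsilon_1$ and
$\varepsilon_2$ will turn out to record the parities of the numbers of negative poles and of
positive zeros. By Kronecker's theorem, $\varepsilon_0=0$ occurs exactly when $f$ is rational.
Since $D_{k+j,n}(cz^jf)=c^nD_{k,n}(f)$, eventual sign-regularity is not affected by factors
$cz^j$ with $c\ne0$.
\end{remark}

Our first aim is the counterpart of Theorem~\ref{th:Dy} in which finitely many zeros and poles
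are unrestricted. In particular, finitely many zeros may lie in the right half-plane.

\begin{theorem}\label{th:hurwitz}
Let $f(z)=q(z^2)+zp(z^2)$ be a real formal power series with $f_0\ne0$. The submatrices $T(p)$,
$T(q)$ of $\mathcal H_f$ and the sequence $(\Delta_n)$ are all eventually sign-regular if and
only if $f$ converges to the product of a real rational function and a function of the
form~\eqref{eq:Hform}.
\end{theorem}

The entire functions among~\eqref{eq:PF} were characterized in~\cite[Theorem~1.2]{Dy} by the
total nonnegativity of the matrix that interleaves the rows of $T(f)$ and $T(f')$. Our second
aim is the following counterpart of that result.

\begin{theorem}\label{th:derivative}
Let $f$ be a real formal power series. The matrices $T(f)$ and $T(f')$ are both eventually
sign-regular if and only if $f$ converges to a function
\begin{equation}\label{eq:LPstar}
R(z)\,e^{\gamma z}\prod_\nu\left(1+\frac z{\alpha_\nu}\right),
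\end{equation}
where $R$ is real and rational, $\gamma\ge0$, $\alpha_\nu>0$ and
$\sum_\nu\alpha_\nu^{-1}<\infty$.
\end{theorem}

\begin{definition}
We write $\PF$ for the class of functions~\eqref{eq:PF}, and $\PF^*$ for the class of products
$Rg$, where $g\in\PF$ and $R$ is a real rational function (possibly zero). A zero of a function
is \emph{exceptional} if it is not a negative number. A pole is \emph{exceptional} if it is not
a positive number. Zeros and poles are counted with multiplicities.
\end{definition}

Both theorems above are derived from the next one, which is the main result of the paper.

\begin{theorem}\label{th:main}
Let $f$ be a real formal power series. The matrix $T(f)$ is eventually sign-regular if and only
if $f$ converges to a function of the class $\PF^*$. More precisely, let $f_0=1$.
\begin{enumerate}
\item If $T(f)$ is $(K,N)$-positive, then
\begin{equation}\label{eq:main}
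f(z)=\frac{A(z)}{B(z)}\,g(z),\qquad \deg A\le K,\quad \deg B\le N,
\end{equation}
where $A$, $B$ are real polynomials and $g\in\PF$ is not rational.
\item If $f\in\PF^*$ is not rational, then $T(f)$ is $(K,N)$-positive for some $K$ and~$N$. If,
in addition, $f$ has no positive zeros and no negative poles, then $D_{k,n}>0$ for $k\ge K$,
$n\ge N$.
\item Let $A$, $B$ be any coprime real polynomials of degrees $K$, $N$ with $A(0)=B(0)=1$. Then
$T(e^{\gamma z}A/B)$ is $(K,N)$-positive for all sufficiently small $\gamma>0$. Hence the
bounds in~\eqref{eq:main} are sharp for every $K$ and $N$.
\end{enumerate}
\end{theorem}

Nothing is assumed in (1) about the size of the coefficients. For $N>1$ nothing is assumed about
their signs either. Convergence, meromorphic continuation to the whole plane and the product
formula all follow from the signs of minors of high order. We note two consequences. The first
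says that any finite set of the inequalities $D_{k,n}>0$ follows from the remaining ones.

\begin{corollary}\label{cr:finite}
If $f_0=1$ and $D_{k,n}>0$ for all but finitely many pairs $(k,n)$, then $T(f)$ is totally
nonnegative and $D_{k,n}>0$ for all pairs.
\end{corollary}

\begin{corollary}\label{cr:pade}
If $f_0=1$ and $T(f)$ is $(K,N)$-positive, then the Pad\'e approximants of $f$ of type $(k,n)$
converge to $f$ as $\min(k,n)\to\infty$, uniformly on compact sets free of poles of~$f$.
\end{corollary}

\begin{remark}
Replacing $z$ by $-z$ multiplies $D_{k,n}$ by $(-1)^{kn}$. So Theorem~\ref{th:main} can also be
put as follows: the minors $D_{k,n}$ with large $k$ and $n$ are nonzero and have signs depending
only on the parities of $k$ and $n$ if and only if $f(z)$ or $f(-z)$ is a non-rational function
of the class~$\PF^*$.
\end{remark}

\begin{remark}\label{rem:uniform}
It is essential that $K$ does not depend on $n$, nor $N$ on $k$. Let $g\in\PF$ have infinitely
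many zeros and infinitely many poles, all of them simple. Put $f=e^hg$, where $h$ is any real
entire function with $h(0)=0$. For fixed $n$ and $k\to\infty$, Hadamard's asymptotic formula
\cite[\S7.5]{Henrici} gives $D_{k,n}(f)/D_{k,n}(g)\to e^{h(\beta_1)+\dots+h(\beta_n)}$, where
$\beta_1<\beta_2<\cdots$ are the poles. The same applies with the roles of $k$ and $n$
exchanged, see~\eqref{eq:dual}. So every row and every column of the table $(D_{k,n}(f))$ is
eventually positive, although $f$ may have infinite order.
\end{remark}

\begin{remark}
Let $f(z)=\xi(\frac12+\sqrt z)/\xi(\frac12)$, where $\xi$ is the Riemann xi function. This is an
entire function of order $\frac12$ with positive coefficients. By Theorem~\ref{th:main}, all but
finitely many zeros of $\xi$ lie on the critical line if and only if $D_{k,n}(f)>0$ whenever
$\min(k,n)$ is large. Positivity for $k\ge K$, $n\ge N$ would leave at most $K$ zeros to the
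right of that line. We make no claim about whether these inequalities hold.
\end{remark}

Earlier work on positivity for large indices concerns thresholds that depend on the order of the
minors. Katkova~\cite{Katkova} studied asymptotically multiply positive sequences, and proved
for the function of the last remark that $D_{k,n}>0$ when $k\ge k_0(n)$.
Micha\l owski~\cite{Mich} obtained an explicit cubic bound for $k_0(n)$.
Remark~\ref{rem:uniform} shows that conditions of this kind give no product formula. We know of
no earlier description of the series satisfying~\eqref{eq:signs}.

For $K=N=0$, part (1) of Theorem~\ref{th:main} is a known form of Theorem~\ref{th:AESW}. The
argument of~\cite{ASW} obtains convergence from the minors of orders one and two, and then
removes the poles one at a time using minors that are not solid. None of these minors is
controlled by~\eqref{eq:signs} in general. We work instead in the Pad\'e table, where the
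minors of low order can be bypassed. There we construct a new, totally nonnegative Toeplitz
matrix, to which Theorem~\ref{th:AESW} is then applied. The converse part (2) builds on the
description of the Pad\'e table of the functions~\eqref{eq:PF} due to Arms and
Edrei~\cite{ArmsEdrei}.

\section{Basic facts}\label{sec:basic}
This section fixes the notation and collects the classical results we need. Its lemmas adapt
standard constructions to our setting.

\subsection{Toeplitz minors and the Pad\'e table}
For the background see~\cite{BGM,Gragg}. Let $f$ be a power series with complex coefficients
and $f_0=1$. If $D_{k,n}\ne0$, there is exactly one pair of polynomials $(P_{k,n},Q_{k,n})$, the
\emph{Pad\'e pair}, such that
\begin{equation}\label{eq:pade}
\deg P_{k,n}\le k,\quad \deg Q_{k,n}\le n,\quad Q_{k,n}(0)=1,\quad
Q_{k,n}f-P_{k,n}=O(z^{k+n+1}).
\end{equation}
Let $[z^j]$ denote the coefficient of $z^j$. Cramer's rule gives
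\begin{gather}
D_{k,n}Q_{k,n}(z)=\det\big(z^i,\ f_{k+1-i},\ f_{k+2-i},\ \dots,\ f_{k+n-i}\big)_{i=0}^n,
\label{eq:Qdet}\\
[z^k]P_{k,n}=\frac{D_{k,n+1}}{D_{k,n}},\qquad
[z^{k+n+1}](Q_{k,n}f-P_{k,n})=(-1)^n\frac{D_{k+1,n+1}}{D_{k,n}}.\label{eq:cramer}
\end{gather}
Sylvester's identity reads
\begin{equation}\label{eq:sylv}
D_{k,n}^2=D_{k+1,n}D_{k-1,n}+D_{k,n+1}D_{k,n-1},\qquad k,n\ge1 .
\end{equation}
The table of the series $\hat f(z)\coloneqq1/f(-z)$ is the transpose of the table of $f$:
\begin{equation}\label{eq:dual}
D_{k,n}(\hat f)=D_{n,k}(f),\qquad \hat P_{k,n}(z)=Q_{n,k}(-z),\qquad
\hat Q_{k,n}(z)=P_{n,k}(-z).
\end{equation}
The map $f\mapsto\hat f$ preserves the class $\PF$, and it exchanges exceptional zeros and
exceptional poles.

The next lemma lists four of the Frobenius identities together with their signs.

\begin{lemma}\label{lm:frobenius}
Let $f_0=1$ and let $T(f)$ be $(K,N)$-positive. Then
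\begin{align}
Q_{k+1,n}&=Q_{k,n}+a_{k,n}\,z\,Q_{k,n-1}, &&k\ge K,\ n>N,\label{eq:Ra}\\
Q_{k,n+1}&=Q_{k,n}-b_{k,n}\,z\,Q_{k-1,n}, &&k>K,\ n\ge N,\label{eq:Rb}\\
Q_{k+1,n}&=Q_{k,n+1}+c_{k,n}\,z\,Q_{k,n}, &&k\ge K,\ n\ge N,\label{eq:Rc}\\
Q_{k,n}&=t_{k,n}\,Q_{k-1,n}+(1-t_{k,n})\,Q_{k,n-1}, &&k>K,\ n>N,\label{eq:Rt}
\end{align}
where $a_{k,n},b_{k,n},c_{k,n}>0$ and $0<t_{k,n}<1$. Moreover, $b_{k,n}<c_{k,n}$ for $k>K$,
$n>N$.
\end{lemma}
\begin{proof}
Put
\begin{align*}
a_{k,n}&=\frac{D_{k+1,n+1}D_{k,n-1}}{D_{k,n}D_{k+1,n}}, &
b_{k,n}&=\frac{D_{k+1,n+1}D_{k-1,n}}{D_{k,n}D_{k,n+1}},\\
c_{k,n}&=\frac{D_{k+1,n+1}D_{k,n}}{D_{k+1,n}D_{k,n+1}}, &
t_{k,n}&=\frac{D_{k+1,n}D_{k-1,n}}{D_{k,n}^2}.
\end{align*}
Then $1-t_{k,n}=D_{k,n+1}D_{k,n-1}/D_{k,n}^2$ by~\eqref{eq:sylv}, and $b_{k,n}=t_{k,n}c_{k,n}$.
The signs~\eqref{eq:signs} cancel in each of these five ratios, which gives the inequalities.

Form the right-hand sides of \eqref{eq:Ra}, \eqref{eq:Rb} and \eqref{eq:Rt} with Pad\'e pairs in
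place of their denominators. By~\eqref{eq:cramer}, the leading terms of the two remainders
cancel. So the resulting pair satisfies~\eqref{eq:pade} with the indices of the left-hand side,
and the identities follow by uniqueness. Similarly, the terms of degree $k+1$ cancel in
$P_{k+1,n}-c_{k,n}zP_{k,n}$, which yields~\eqref{eq:Rc}.
\end{proof}

We need two convergence theorems.

\begin{theorem}[{de Montessus de Ballore, see~\cite[\S6.2]{BGM}}]\label{th:montessus}
Let $f$, $f(0)=1$, be meromorphic in an open disk centred at the origin, and let
$z_1,\dots,z_n$ be all its poles there. Then $Q_{k,n}(z)\to\prod_{j=1}^n(1-z/z_j)$ as
$k\to\infty$.
\end{theorem}

\begin{theorem}[{Arms and Edrei \cite{ArmsEdrei}, see also~\cite[\S5.7]{BGM}}]\label{th:AE}
Let $g$ be a non-rational function of the form~\eqref{eq:PF}. Then $D_{k,n}(g)>0$ for all
$k,n\ge0$. If $k,n\to\infty$ so that $k/(k+n)\to\theta\in[0,1]$, then the Pad\'e pairs of~$g$
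satisfy
\[
P_{k,n}(z)\to e^{\theta\gamma z}\prod_\nu\Big(1+\frac z{\alpha_\nu}\Big),\qquad
Q_{k,n}(z)\to e^{(\theta-1)\gamma z}\prod_\mu\Big(1-\frac z{\beta_\mu}\Big)
\]
uniformly on compact subsets of $\mathbb C$.
\end{theorem}

The effect of a rational factor on the Pad\'e table is described by an analogue of
Christoffel's formula for orthogonal polynomials. We use it in the following asymptotic form.
Let $g^{(i)}$ be complex power series with constant term~$1$, let $k_i,n_i\ge0$, and let $U$,
$V$ be entire functions. We write
\[
(g^{(i)},k_i,n_i)\longrightarrow(U,V)
\]
if the following holds for each fixed $s\ge0$: $D_{k_i+s,n_i+s}(g^{(i)})\ne0$ for large $i$, and
the Pad\'e pair of $g^{(i)}$ with the indices $(k_i+s,n_i+s)$ tends to $(U,V)$ uniformly on
compact sets as $i\to\infty$.

\begin{lemma}\label{lm:christoffel}
Let $(g^{(i)},k_i,n_i)\longrightarrow(U,V)$. Suppose that the polynomials
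$A(z)=\prod_{\mu=1}^K(1-z/x_\mu)$ and $B(z)=\prod_{\nu=1}^N(1-z/y_\nu)$ satisfy
\[
C\coloneqq\prod_\mu V(x_\mu)\prod_\nu A(y_\nu)U(y_\nu)\ne0 .
\]
Then $(g^{(i)}A/B,\,k_i+K,\,n_i+N)\longrightarrow(AU,BV)$. Moreover, with
$X=\prod_\mu(-x_\mu)$ and $Y=\prod_\nu y_\nu$,
\begin{equation}\label{eq:asym}
X^{n_i}\,Y^{k_i+K}\,\frac{D_{k_i+K,\,n_i+N}(g^{(i)}A/B)}{D_{k_i,n_i}(g^{(i)})}
\xrightarrow{i\to\infty}C .
\end{equation}
\end{lemma}
\begin{proof}
First consider one factor $1-z/x$ with $V(x)\ne0$. Fix $s$ and write $g=g^{(i)}$, $k=k_i+s$,
$n=n_i+s$. Take the determinant~\eqref{eq:Qdet} for $g$ at $z=x$, and subtract from every row
but the last one the next row divided by $x$. This gives
\begin{equation}\label{eq:addzero}
D_{k+1,n}\big((1-z/x)g\big)=(-x)^{-n}\,Q_{k,n}(x)\,D_{k,n}(g),
\end{equation}
which is nonzero for large $i$. Put $\tau=Q_{k+1,n+1}(x)/Q_{k,n}(x)$, so that $\tau\to1$. The
polynomials
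\[
P_{k+1,n+1}-\tau\frac zx\,P_{k,n}\qquad\text{and}\qquad
\frac{Q_{k+1,n+1}-\tau\frac zx\,Q_{k,n}}{1-z/x}
\]
satisfy~\eqref{eq:pade} for the series $(1-z/x)g$ and the indices $(k+1,n)$. Consequently,
$((1-z/x)g^{(i)},k_i+1,n_i)\longrightarrow((1-z/x)U,V)$.

Now let $U(y)\ne0$. Applying the above to $\hat g$ and using~\eqref{eq:dual}, we obtain
$(g^{(i)}/(1-z/y),k_i,n_i+1)\longrightarrow(U,(1-z/y)V)$ and
\begin{equation}\label{eq:addpole}
D_{k,n+1}\big(g/(1-z/y)\big)=y^{-k}\,P_{k,n}(y)\,D_{k,n}(g).
\end{equation}
It remains to adjoin the factors of $A$ one by one, then the factors of $B$, and to multiply
the corresponding relations \eqref{eq:addzero} and~\eqref{eq:addpole}.
\end{proof}

\subsection{$\mathcal R$-functions up to rational factors}
This subsection is used only in Section~\ref{sec:zeros}. As in~\cite{Dy}, let $\RR$ be the class
of real functions $F$ meromorphic in $\mathbb C$, with no poles off the real axis, such that
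$\Im F(z)\ge0$ for $\Im z>0$. Let $\mathcal S$ consist of those $F\in\RR$ that are regular and
nonnegative on $[0,\infty)$. By Theorems~1.1 and~1.4 and Lemma~4.1 of~\cite{Dy}, the
functions~\eqref{eq:Hform} are exactly the functions
\begin{equation}\label{eq:Hsplit}
g(z^2)\big(\tilde q(z^2)+z\tilde p(z^2)\big),\qquad g\in\PF,\quad\tilde q(0)=1,
\end{equation}
where either $(\tilde q,\tilde p)=(1,0)$, or $\tilde q$ and $\tilde p$ are coprime entire
functions of genus~$0$ with $\tilde q/\tilde p\in\mathcal S$.

The zeros and poles of a non-constant $F\in\RR$ are real, simple and interlacing. Up to a
constant, $F$ is the product of the corresponding linear factors and their reciprocals, taken in
neighbouring pairs (see \cite[Ch.~VII, \S1]{Levin} and~\cite{ChebMei}). In particular, if
$F\in\RR$ is not rational and has finitely many positive poles, then
\begin{equation}\label{eq:krein}
F(z)=r(z)\prod_{\nu=1}^\infty\frac{1+z/\tau_\nu}{1+z/\sigma_\nu},\qquad
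0<\sigma_1<\tau_1<\sigma_2<\tau_2<\cdots,
\end{equation}
with a real rational function $r$.

Let $\RR^*$ be the class of real functions $F$ meromorphic in $\mathbb C$ for which the kernel
$(F(z)-\overline{F(w)})/(z-\overline w)$ has finitely many negative squares in the upper
half-plane. It contains $\RR$ and all real rational functions, and it is closed under addition.

\begin{theorem}[Kre\u\i n and Langer \cite{KL}, see also \cite{ADRS}; the last assertion is
from~\cite{DLLS}]\label{th:KL}
Let $F$ be real and meromorphic in $\mathbb C$.
\begin{enumerate}
\item If $F(z)=\sum_{j\ge0}s_jz^{j+1}$ near the origin, then $F\in\RR^*$ if and only if the
number of negative eigenvalues of $(s_{i+j})_{i,j=0}^{n-1}$ is bounded in $n$.
\item $F\in\RR^*$ if and only if, in the upper half-plane, $(1+iF)/(1-iF)$ is a holomorphic
function bounded by $1$ divided by a finite Blaschke product.
\item Every $F\in\RR^*$ is a real rational function times a function of the class $\RR$.
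\end{enumerate}
\end{theorem}

Denote by $\GG$ the class of products $rF$, where $r$ is real and rational and $F\in\RR$ has
finitely many positive poles.

\begin{lemma}\label{lm:G}
Let $G\in\GG$ and let $r$ be real and rational. Then $rG$, $r+G$ and (for $G\not\equiv0$) $1/G$
belong to $\GG$. If $h\in\PF^*$ and $Gh$ has only finitely many negative poles, then
$Gh\in\PF^*$.
\end{lemma}
\begin{proof}
Everything is obvious for rational $G$. Let $G=r_1F$ with non-rational $F\in\RR$. The function
$-1/F$ is in $\RR$, and it has finitely many positive poles by interlacing. Further,
$r+G=r_1(r/r_1+F)$ and $r/r_1+F\in\RR^*$, so $r+G\in\GG$ by Theorem~\ref{th:KL}(3).

For the last assertion let $h\not\equiv0$, and write $F$ as in~\eqref{eq:krein}. All but
finitely many of the points $-\sigma_\nu$ must be zeros of $h$. Hence
$\sum\tau_\nu^{-1}<\sum\sigma_\nu^{-1}<\infty$ and $h/\prod(1+z/\sigma_\nu)\in\PF^*$. Multiplying
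by $\prod(1+z/\tau_\nu)$ and by the rational factors, we get $Gh\in\PF^*$.
\end{proof}

The following lemma is a form of the classical Routh--Hurwitz theorem for meromorphic functions
(\emph{cf.}~\cite{ChebMei}).

\begin{lemma}\label{lm:routh}
Let $f(z)=q(z^2)+zp(z^2)$ be real and meromorphic in $\mathbb C$, regular and nonzero at the
origin. The sequence $(\Delta_n)$ is eventually sign-regular if and only if $f(-z)/f(z)$ is
bounded on the set $\{\Re z\ge0,\ |z|\ge\rho\}$ for some $\rho$.
\end{lemma}
\begin{proof}
Put $\varphi(z)=zp(-z^2)/q(-z^2)=\sum_{j\ge0}s_jz^{j+1}$. Then
\begin{equation}\label{eq:cayley}
\frac{1+i\varphi(z)}{1-i\varphi(z)}=\frac{f(-w)}{f(w)},\qquad w=-iz,
\end{equation}
and this function has modulus $1$ for real $z$. By Theorem~\ref{th:KL}(2) and the maximum
principle for bounded functions in a half-plane, the boundedness in question is equivalent to
$\varphi\in\RR^*$. By Theorem~\ref{th:KL}(1), this means that the number $\kappa_n$ of negative
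eigenvalues of $S_n=(s_{i+j})_{i,j=0}^{n-1}$ is eventually constant.

Hurwitz's formul\ae\ \cite[Ch.~XV]{Gantmacher} state that
\begin{equation}\label{eq:markov}
\Delta_{2m-1}=f_0^{2m-1}\det(s_{2i+2j})_{i,j=0}^{m-1},\qquad
\Delta_{2m}=f_0^{2m}\det(s_{2i+2j+2})_{i,j=0}^{m-1}.
\end{equation}
As $s_j=0$ for odd $j$, they imply $\det S_n=f_0^{1-2n}\Delta_{n-1}\Delta_n$.

If $\Delta_n=0$ for all large $n$, then $\varphi$ is rational by Kronecker's theorem, so
$\varphi\in\RR^*$. If $\Delta_{n-1}\Delta_{n+1}>0$ for all large $n$, then
$\det S_{n+1}/\det S_n>0$, and so $\kappa_{n+1}=\kappa_n$ for these $n$.

Conversely, let $\kappa_n$ be constant for $n\ge n_0$. If all these $S_n$ are nonsingular, their
determinants have the same sign, whence $\Delta_{n-1}\Delta_{n+1}>0$. Otherwise some $S_n$ with
$n\ge n_0$ has a null vector $v\ne0$. Padded with zeros, $v$ is a null vector of every $S_m$,
$m>n$: if it were not, the orthogonal complement of a maximal negative subspace of $S_n$ would
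contain a hyperbolic plane through $v$, and $\kappa_m>\kappa_n$. So $(s_j)$ satisfies a linear
recurrence, and $\Delta_n=0$ for large $n$ by~\eqref{eq:markov}.
\end{proof}

\section{Total positivity at infinity of Toeplitz matrices}\label{sec:main}
Here we prove Theorem~\ref{th:main} and its corollaries, starting with several lemmas.
Throughout the lemmas, $f$ is a real formal power series such that $f_0=1$ and $T(f)$ is
$(K,N)$-positive. For $k\ge K$ and $n\ge N$ we write
\[
Q_{k,n}(-z)=\sum_{j\ge0}e_j(k,n)z^j,\qquad\text{so that}\quad e_0(k,n)=1,\quad
e_j(k,n)=0\ \text{ for }j>n .
\]
For $j\ge1$ the identities \eqref{eq:Ra} and \eqref{eq:Rb} become
\begin{align}
e_j(k+1,n)&=e_j(k,n)-a_{k,n}\,e_{j-1}(k,n-1),\label{eq:ea}\\
e_j(k,n+1)&=e_j(k,n)+b_{k,n}\,e_{j-1}(k-1,n).\label{eq:eb}
\end{align}
Limits of polynomials and of formal series are taken coefficientwise.

We have no control over the polynomials $Q_{k,N}$ on the edge of the quadrant, except for their
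degree. The first lemma shows that this already determines the behaviour of all but the lowest
coefficients.

\begin{lemma}\label{lm:high}
For $j>N$ and $n\ge N$, the sequence $e_j(k,n)$ has a finite limit as $k\to\infty$.
\end{lemma}
\begin{proof}
Fix $j>N$ and use induction on $n$. For $n=N$ the sequence is zero. Let $n>N$ and
$e_j(k,n-1)\to\ell$. Put $x_k=e_j(k,n)-\ell$ and $u_k=e_j(k,n-1)-\ell$. By~\eqref{eq:Rt},
\[
x_k=t_{k,n}\,x_{k-1}+(1-t_{k,n})\,u_k,\qquad 0<t_{k,n}<1 .
\]
Thus, for $k>m\ge K$, the number $x_k$ is a convex combination of $x_m,u_{m+1},\dots,u_k$, and
\[
\Big|x_k-x_m\prod_{i=m+1}^kt_{i,n}\Big|\le\sup_{i>m}|u_i| .
\]
The product converges as $k\to\infty$. Hence $(x_k)$ is bounded, and
$\limsup x_k-\liminf x_k\le2\sup_{i>m}|u_i|$. The right-hand side tends to zero as $m\to\infty$.
\end{proof}

The convergence of the higher coefficients now forces that of the lower ones.

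\begin{lemma}\label{lm:rows}
For each $n\ge3N$ the limit $Q_{\infty,n}\coloneqq\lim_{k\to\infty}Q_{k,n}$ exists. Moreover,
$Q_{\infty,n+1}(z)=(1-b_nz)\,Q_{\infty,n}(z)$ with some $b_n\ge0$.
\end{lemma}
\begin{proof}
Assume that $\sum_ka_{k,N+j}=\infty$ for every $j=1,\dots,N+1$. By~\eqref{eq:ea},
\[
(-1)^je_j(k+1,N+j)-(-1)^je_j(k,N+j)=a_{k,N+j}\cdot(-1)^{j-1}e_{j-1}(k,N+j-1).
\]
Starting from $e_0=1$, we find successively for $j=1,\dots,N+1$ that
$(-1)^je_j(k,N+j)\to+\infty$ as $k\to\infty$. For $j=N+1$ this contradicts Lemma~\ref{lm:high}.
Therefore $\sum_ka_{k,m}<\infty$ for some $m$ with $N<m\le2N+1$.

For $n>N$ we have $e_1(k+1,n)=e_1(k,n)-a_{k,n}$. So $\sum_ka_{k,n}<\infty$ if and only if
$e_1(k,n)$ is bounded below in $k$. Since $e_1(k,n)$ increases with $n$ by~\eqref{eq:eb}, we
obtain
\[
\sum_ka_{k,n}<\infty\quad\text{for all }n\ge2N+1 .
\]
Now \eqref{eq:ea} and induction on $j\ge1$ show that $e_j(k,n)$ converges whenever $n\ge2N+j$.
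For $n\ge3N$ this covers all $j\le N$, and the remaining coefficients converge by
Lemma~\ref{lm:high}. Finally, $b_{k,n}=e_1(k,n+1)-e_1(k,n)$ has a limit $b_n\ge0$, and we pass
to the limit in~\eqref{eq:Rb}.
\end{proof}

\begin{lemma}\label{lm:columns}
For each $k\ge3K$ the limit $P_{k,\infty}\coloneqq\lim_{n\to\infty}P_{k,n}$ exists, and
\[
P_\infty(z)\coloneqq\lim_{k\to\infty}P_{k,\infty}(z)
=P_{3K,\infty}(z)\prod_{k\ge3K}(1+a_kz),
\quad\text{where } a_k\ge0,\ \ \sum_ka_k<\infty .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:dual}, the matrix $T(\hat f)$ is $(N,K)$-positive. Lemma~\ref{lm:rows} for
$\hat f$ gives the existence of $P_{k,\infty}$ and the relation
$P_{k+1,\infty}=(1+a_kz)P_{k,\infty}$ with $a_k\ge0$. For $k>3K$ and $n\ge3N$, it follows from
\eqref{eq:pade} and~\eqref{eq:eb} that
\[
P_{k,n}'(0)=f_1-e_1(k,n)\le f_1-e_1(k,3N).
\]
The right-hand side is bounded in $k$ by Lemma~\ref{lm:rows}. So the numbers
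$P_{k,\infty}'(0)=P_{3K,\infty}'(0)+a_{3K}+\dots+a_{k-1}$ are bounded above.
\end{proof}

We next connect the two families of limits by a totally nonnegative matrix.

\begin{lemma}\label{lm:product}
The series $f$ converges to a function of the class $\PF^*$.
\end{lemma}
\begin{proof}
Put $m=3N$, and define the formal series $G(z)=\sum_{j\ge0}w_jz^j$, $w_0=1$, by
\begin{equation}\label{eq:Gdef}
G(z)\,Q_{\infty,m}(-z)=\frac{P_\infty(-z)}{f(-z)} .
\end{equation}
We claim that $T(G)$ is totally nonnegative.

Let $L_n$ be the lower bidiagonal matrix, with rows and columns indexed by the integers
$k\ge K$, that has ones on the diagonal and $b_{k,n}$ in the position $(k,k-1)$. Put $W_m=I$ and
$W_{n+1}=L_nW_n$ for $n\ge m$. A bidiagonal matrix with nonnegative entries is totally
nonnegative, so every $W_n$ is totally nonnegative by the Cauchy--Binet formula. Induction on
$n\ge m$, based on~\eqref{eq:eb}, gives
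\begin{equation}\label{eq:transfer}
e_j(k,n)=\sum_{i=0}^j(W_n)_{k,k-i}\;e_{j-i}(k-i,m),\qquad 0\le j\le k-K .
\end{equation}
Since $Q_{k,n}=P_{k,n}/f+O(z^{k+n+1})$, Lemmas~\ref{lm:columns} and~\ref{lm:rows} yield
\[
\lim_{k\to\infty}\lim_{n\to\infty}e_j(k,n)=[z^j]\frac{P_\infty(-z)}{f(-z)},\qquad
\lim_{k\to\infty}e_j(k,m)=[z^j]\,Q_{\infty,m}(-z).
\]
The entry $(W_n)_{k,k-j}$ enters~\eqref{eq:transfer} with the coefficient $1$. Comparing
\eqref{eq:transfer} with~\eqref{eq:Gdef}, we obtain by induction on $j$ that the following
iterated limit exists and has the stated value:
\[
\lim_{k\to\infty}\lim_{n\to\infty}(W_n)_{k,k-j}=w_j,\qquad j=0,1,2,\dots .
\]
Consequently, the minor of the transpose of $T(G)$ with a set of rows $I$ and a set of columns
$J$ is the iterated limit of the minors of $W_n$ with the rows $k+I$ and the columns $k+J$. This
proves the claim.

By Theorem~\ref{th:AESW} we have $G\in\PF$, hence also $\hat G\in\PF$. According
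to~\eqref{eq:Gdef} and Lemma~\ref{lm:columns},
\[
f(z)=\frac{P_{3K,\infty}(z)}{Q_{\infty,3N}(z)}\;\hat G(z)\prod_{k\ge3K}(1+a_kz)
\]
as formal series. The right-hand side converges near the origin and belongs to $\PF^*$.
\end{proof}

So far we have at most $3K$ exceptional zeros and $3N$ exceptional poles. The last lemma removes
the factor $3$.

\begin{lemma}\label{lm:descent}
Let $n>N$, and suppose that $Q_{k,n}$ tends, as $k\to\infty$, to a polynomial $Q$ of degree
exactly $n$. Then $Q$ has at least $n-N$ positive zeros.
\end{lemma}
\begin{proof}
Iterating~\eqref{eq:Rc}, we get for every $s\ge0$ and $k\ge K+s$
\begin{equation}\label{eq:iterate}
Q_{k+1,n-1}(z)=\sum_{i=0}^su_i(k)\,z^i\,Q_{k-i,n}(z)+O(z^{s+1}),\qquad
u_i(k)=\prod_{l=0}^{i-1}c_{k-l,n-1}>0 .
\end{equation}

Assume that $Q$ has no positive zeros. Then $Q>0$ on $[0,\infty)$. By P\'olya's theorem
\cite[Theorem~56]{HLP}, there is an $r$ such that all $n+r+1$ coefficients of $(1+z)^rQ(z)$ are
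positive. The same is true of $(1+z)^rQ_{k,n}(z)$ for large $k$. Take $s=n+r$,
multiply~\eqref{eq:iterate} by $(1+z)^r$ and compare the coefficients of $z^s$. We get zero on
the left and, for large $k$, a positive number on the right. So $Q$ has a positive zero, which
proves the lemma for $n=N+1$.

Let $n>N+1$, and use induction on $n$. The leading coefficients in \eqref{eq:Rt}
and~\eqref{eq:Rb} give
\[
e_{n-1}(k,n-1)=t_{k,n-1}\,e_{n-1}(k-1,n-1),\qquad e_n(k,n)=b_{k,n-1}\,e_{n-1}(k-1,n-1).
\]
So $|e_{n-1}(k,n-1)|$ decreases in $k$. As $e_n(k,n)$ has a nonzero limit, $b_{k,n-1}$ tends to
some $b\in(0,\infty]$.

Suppose that $b=\infty$. Then $c_{k,n-1}\to\infty$ by Lemma~\ref{lm:frobenius}, and so
$u_i(k)/u_n(k)\to0$ for $i<n$. Comparing the coefficients of $z^n$ in~\eqref{eq:iterate} with
$s=n$ and dividing by $u_n(k)$, we arrive at $0=1+o(1)$. Thus $b$ is finite.

The identity $Q_{k,n-1}=Q_{k,n}+b_{k,n-1}zQ_{k-1,n-1}$ now shows, coefficient by coefficient,
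that $Q_{k,n-1}$ converges to a polynomial $\tilde Q$ with $Q=(1-bz)\tilde Q$. The degree of
$\tilde Q$ is exactly $n-1$, so it has at least $n-1-N$ positive zeros by the induction
hypothesis. The polynomial $Q$ has the further positive zero $1/b$.
\end{proof}

\begin{thmain}
Let $f$ be a real formal power series. The matrix $T(f)$ is eventually sign-regular if and only
if $f$ converges to a function of the class $\PF^*$. More precisely, let $f_0=1$.
\begin{enumerate}
\item If $T(f)$ is $(K,N)$-positive, then $f=gA/B$, where $A$, $B$ are real polynomials,
$\deg A\le K$, $\deg B\le N$, and $g\in\PF$ is not rational.
\item If $f\in\PF^*$ is not rational, then $T(f)$ is $(K,N)$-positive for some $K$ and~$N$. If,
in addition, $f$ has no positive zeros and no negative poles, then $D_{k,n}>0$ for $k\ge K$,
$n\ge N$.
\item If $A$, $B$ are coprime real polynomials of degrees $K$, $N$ with $A(0)=B(0)=1$, then
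$T(e^{\gamma z}A/B)$ is $(K,N)$-positive for all sufficiently small $\gamma>0$.
\end{enumerate}
\end{thmain}
\begin{proof}
In view of Remark~\ref{rem:trivial}, the first assertion follows from (1) and (2). Observe that
each $f\in\PF^*$ with $f(0)=1$ can be written as
\begin{equation}\label{eq:canonical}
f=gA/B,\qquad g\in\PF,\quad A(0)=B(0)=1,
\end{equation}
where the zeros of the real polynomials $A$ and $B$ are the exceptional zeros and the
exceptional poles of $f$, respectively. The zeros and poles of $g$ are then the remaining zeros
and poles of $f$.

(1) By Lemma~\ref{lm:product} we have $f\in\PF^*$, and $f$ is not rational by
Remark~\ref{rem:trivial}. Take an open disk centred at the origin that contains all exceptional
poles, and let $n$ be the total number of poles of $f$ in it. If $n\le N$, there are at most $N$
exceptional poles. If $n>N$, then Theorem~\ref{th:montessus} and Lemma~\ref{lm:descent} show
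that at least $n-N$ of these poles are positive. In both cases $\deg B\le N$
in~\eqref{eq:canonical}. The same argument for $\hat f$ gives $\deg A\le K$.

(2) Write $f$ as in~\eqref{eq:canonical}, and put $K_0=\deg A$, $N_0=\deg B$. Let
$k_i,n_i\to\infty$ with $k_i/(k_i+n_i)\to\theta$. By Theorem~\ref{th:AE},
$(g,k_i,n_i)\longrightarrow(U,V)$, where $U$ vanishes only at zeros of $f$, and $V$ only at
poles of $f$. So the constant $C$ of Lemma~\ref{lm:christoffel} is nonzero. The numbers $C$, $X$
and $Y$ are real, because the zeros of $A$ and of $B$ are symmetric about the real axis.
Moreover, $C$ depends on $\theta$ only through the positive factor
$\exp\big(\theta\gamma(\sum x_\mu+\sum y_\nu)\big)$, so $\sign C$ does not depend on~$\theta$.
Since $D_{k,n}(g)>0$, the relation~\eqref{eq:asym} shows that
\begin{equation}\label{eq:signformula}
\sign D_{k+K_0,\,n+N_0}(f)=\sign C\cdot(\sign Y)^{k+K_0}\,(\sign X)^n
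\end{equation}
for $(k,n)=(k_i,n_i)$ and large $i$. Every sequence of pairs with $\min(k,n)\to\infty$ has a
subsequence of the kind just considered. Hence \eqref{eq:signformula} holds whenever $\min(k,n)$
is large enough, which is~\eqref{eq:signs} with $\varepsilon_0\ne0$.

If $f$ has no positive zeros and no negative poles, then the zeros of $A$ and $B$ split into
conjugate pairs. In this case $C,X,Y>0$.

(3) The coefficients of $z^j$ in the Pad\'e numerator and denominator of $e^z$ are
\[
\frac1{j!}\binom kj\Big/\binom{k+n}j\quad(j\le k)\qquad\text{and}\qquad
\frac{(-1)^j}{j!}\binom nj\Big/\binom{k+n}j\quad(j\le n).
\]
Their moduli do not exceed $1/j!$. Therefore, $(e^{\gamma_iz},k_i,n_i)\longrightarrow(1,1)$ for
any positive $\gamma_i\to0$ and \emph{arbitrary} $k_i,n_i\ge0$. Lemma~\ref{lm:christoffel}
applies with $C=\prod_\nu A(y_\nu)\ne0$. It shows that, for large $i$, the
equality~\eqref{eq:signformula} holds with $f=e^{\gamma_iz}A/B$, $(K_0,N_0)=(K,N)$ and
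$(k,n)=(k_i,n_i)$. As the sequences are arbitrary, there is a $\gamma_0>0$ such that
\eqref{eq:signformula} holds for $f=e^{\gamma z}A/B$, all $\gamma\in(0,\gamma_0)$ and all
$k,n\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:finite}]
The matrix $T(f)$ is both $(K,0)$-positive and $(0,N)$-positive for large $K$ and $N$. By
Theorem~\ref{th:main}(1), $f$ is a non-rational function of the class $\PF^*$ with no
exceptional poles and no exceptional zeros. So $f\in\PF$, and Theorems~\ref{th:AESW}
and~\ref{th:AE} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:pade}]
By part (1) of Theorem~\ref{th:main}, the proof of part (2) applies to $f$. Together with
Lemma~\ref{lm:christoffel}, it shows that every sequence of Pad\'e pairs of $f$ with
$\min(k,n)\to\infty$ has a subsequence converging to some $(AU,BV)$. Here $AU/(BV)=f$, and $BV$
vanishes only at the poles of $f$.
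\end{proof}

\section{Distribution of zeros and poles}\label{sec:zeros}
We now derive the two remaining theorems of the introduction.

\begin{thder}
Let $f$ be a real formal power series. The matrices $T(f)$ and $T(f')$ are both eventually
sign-regular if and only if $f$ converges to a function of the form~\eqref{eq:LPstar}.
\end{thder}
\begin{proof}
By Theorem~\ref{th:main}, the condition on the matrices means that $f,f'\in\PF^*$. The case
$f\equiv0$ is trivial. If $f\not\equiv0$ has the form~\eqref{eq:LPstar}, then
\[
\frac{f'(z)}{f(z)}=\frac{R'(z)}{R(z)}+\gamma+\sum_\nu\frac1{z+\alpha_\nu}.
\]
The negative of the last sum is in $\RR$ and has no positive poles, so $f'/f\in\GG$ by
Lemma~\ref{lm:G}. Since $f'$ has finitely many poles, the same lemma gives $f'\in\PF^*$.

Conversely, let $f,f'\in\PF^*$, and assume that $f$ has infinitely many poles. Between two
consecutive large positive poles, the function $f$ does not vanish, and $|f|$ tends to infinity
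at both ends. So $f'\not\equiv0$ has infinitely many positive zeros, which is impossible
in~$\PF^*$. Hence $f$ has finitely many poles, that is, it has the form~\eqref{eq:LPstar}.
\end{proof}

\begin{thhur}
Let $f(z)=q(z^2)+zp(z^2)$ be a real formal power series with $f_0\ne0$. The matrices $T(p)$,
$T(q)$ and the sequence $(\Delta_n)$ are all eventually sign-regular if and only if $f$
converges to the product of a real rational function and a function of the
form~\eqref{eq:Hform}.
\end{thhur}
\begin{proof}
We use the following observation in both directions. Let $f=Rh$, where
$h(z)=q_*(z^2)+zp_*(z^2)$, and where $R(z)=u(z^2)+zv(z^2)\not\equiv0$ with real rational $u$
and $v$. Then
\begin{equation}\label{eq:mix}
q=uq_*+zvp_*,\qquad p=vq_*+up_* .
\end{equation}
The same formul\ae\ for $1/R$ express $q_*$ and $p_*$ through $q$ and $p$ with rational
coefficients. Hence the functions $p$, $q$ have finitely many negative poles if and only if the
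functions $p_*$, $q_*$ do.

Suppose that $f=Rh$ with $h$ of the form~\eqref{eq:Hform}. By~\eqref{eq:Hsplit}, we have
$q_*\in\PF$ and $p_*/q_*\in\GG$, and the functions $p_*$, $q_*$ have no negative poles. By
\eqref{eq:mix} and Lemma~\ref{lm:G}, the ratios $q/q_*$ and $p/q_*$ are in $\GG$, and therefore
$p,q\in\PF^*$. So $T(p)$ and $T(q)$ are eventually sign-regular by Theorem~\ref{th:main}.
Further, \eqref{eq:Hform} gives $|h(-z)/h(z)|\le1$ for $\Re z\ge0$, while $R(-z)/R(z)$ is bounded
near infinity. By Lemma~\ref{lm:routh}, the sequence $(\Delta_n)$ is eventually sign-regular.

Now suppose that the three conditions on the minors hold. Then $p,q\in\PF^*$ by
Theorem~\ref{th:main}, so $f$ is meromorphic in $\mathbb C$. By Lemma~\ref{lm:routh}, the ratio
$f(-z)/f(z)$ has finitely many poles in the right half-plane and is bounded there near infinity.
Let $R$ be the real polynomial with $R(0)=f_0$ whose zeros are these poles, and put $h=f/R$.
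Then $h(-z)/h(z)$ is holomorphic and bounded for $\Re z\ge0$, and has modulus $1$ on the
imaginary axis. So its modulus does not exceed $1$ in the right half-plane.
By~\eqref{eq:cayley} written for $h$,
\[
\varphi(z)\coloneqq\frac{z\,p_*(-z^2)}{q_*(-z^2)}\in\RR .
\]

If $p_*\equiv0$, then $q_*=q/u\in\PF^*$ by~\eqref{eq:mix}. In this case $f(z)=R(z)q_*(z^2)$ is a
rational multiple of a function~\eqref{eq:Hsplit}.

Let $p_*\not\equiv0$. The function $-1/\varphi\in\RR$ is odd and has a pole at the origin. Hence
its partial fraction expansion \cite[Ch.~VII, \S1]{Levin} is
\[
-\frac1{\varphi(z)}=-\frac{B_0}z+B_1z+\sum_\nu\frac{A_\nu z}{\sigma_\nu-z^2},\qquad
B_0,A_\nu,\sigma_\nu>0,\quad B_1\ge0 .
\]
In other words,
\[
F(z)\coloneqq\frac{q_*(z)}{p_*(z)}=B_0+B_1z+\sum_\nu\frac{A_\nu z}{z+\sigma_\nu}\in\mathcal S .
\]
By \eqref{eq:mix} and Lemma~\ref{lm:G}, we have $q_*/q=1/(u+zv/F)\in\GG$. The functions $q_*$
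and $p_*$ have finitely many negative poles, so the same lemma yields $q_*\in\PF^*$. For the
same reason, all but finitely many zeros of $F$ are zeros of $q_*$. Thus the reciprocals of the
zeros of $F$ have a finite sum, and by interlacing so do the reciprocals of its poles. By the
product formula~\eqref{eq:krein} (or trivially, if $F$ is rational), $F=\tilde q/\tilde p$ with
coprime entire functions of genus $0$ and $\tilde q(0)=1$. Moreover, $q_*/\tilde q\in\PF^*$, say
$q_*/\tilde q=rg$ with $r$ rational and $g\in\PF$. Consequently,
\[
f(z)=R(z)\,r(z^2)\cdot g(z^2)\big(\tilde q(z^2)+z\tilde p(z^2)\big),
\]
which is a rational multiple of a function~\eqref{eq:Hsplit}, and hence of a
function~\eqref{eq:Hform}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AESW} M.~Aissen, A.~Edrei, I.~J. Schoenberg and A.~Whitney, \emph{On the generating
functions of totally positive sequences}, Proc. Nat. Acad. Sci. U.S.A. \textbf{37} (1951),
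303--307.

\bibitem{ASW} M.~Aissen, I.~J. Schoenberg and A.~M. Whitney, \emph{On the generating functions
of totally positive sequences.~I}, J. Analyse Math. \textbf{2} (1952), 93--103.

\bibitem{ADRS} D.~Alpay, A.~Dijksma, J.~Rovnyak and H.~de Snoo, \emph{Schur functions, operator
colligations, and reproducing kernel Pontryagin spaces}, Birkh\"auser, Basel, 1997.

\bibitem{ArmsEdrei} R.~J. Arms and A.~Edrei, \emph{The Pad\'e tables and continued fractions
generated by totally positive sequences}, Mathematical Essays Dedicated to A.~J. Macintyre, Ohio
Univ. Press, Athens, Ohio, 1970, 1--21.

\bibitem{Asner} B.~A. Asner, Jr., \emph{On the total nonnegativity of the Hurwitz matrix}, SIAM
J. Appl. Math. \textbf{18} (1970), 407--414.

\bibitem{BGM} G.~A. Baker, Jr. and P.~Graves-Morris, \emph{Pad\'e approximants}, 2nd ed.,
Cambridge Univ. Press, 1996.

\bibitem{ChebMei} N.~G. Chebotarev and N.~N. Me\u\i man, \emph{The Routh--Hurwitz problem for
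polynomials and entire functions}, Trudy Mat. Inst. Steklov. \textbf{26} (1949) (Russian).

\bibitem{DLLS} A.~Dijksma, H.~Langer, A.~Luger and Yu.~Shondin, \emph{A factorization result for
generalized Nevanlinna functions of the class $\mathcal N_\kappa$}, Integral Equations Operator
Theory \textbf{36} (2000), 121--125.

\bibitem{Dy} A.~Dyachenko, \emph{Total nonnegativity of infinite Hurwitz matrices of entire and
meromorphic functions}, Complex Anal. Oper. Theory \textbf{8} (2014), 1097--1127;
arXiv:1304.0801.

\bibitem{Edrei} A.~Edrei, \emph{On the generating functions of totally positive sequences.~II},
J. Analyse Math. \textbf{2} (1952), 104--109.

\bibitem{Gantmacher} F.~R. Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, New York,
1959.

\bibitem{Gragg} W.~B. Gragg, \emph{The Pad\'e table and its relation to certain algorithms of
numerical analysis}, SIAM Rev. \textbf{14} (1972), 1--62.

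\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed.,
Cambridge Univ. Press, 1952.

\bibitem{Henrici} P.~Henrici, \emph{Applied and computational complex analysis}, Vol.~1, Wiley,
New York, 1974.

\bibitem{Katkova} O.~M. Katkova, \emph{Multiple positivity and the Riemann zeta-function},
Comput. Methods Funct. Theory \textbf{7} (2007), 13--31; arXiv:math/0505174.

\bibitem{Kemperman} J.~H.~B. Kemperman, \emph{A Hurwitz matrix is totally positive}, SIAM J.
Math. Anal. \textbf{13} (1982), 331--341.

\bibitem{KL} M.~G. Kre\u\i n and H.~Langer, \emph{\"Uber einige Fortsetzungsprobleme, die eng
mit der Theorie hermitescher Operatoren im Raume $\Pi_\kappa$ zusammenh\"angen.~I}, Math. Nachr.
\textbf{77} (1977), 187--236.

\bibitem{Levin} B.~Ja. Levin, \emph{Distribution of zeros of entire functions}, revised ed.,
Amer. Math. Soc., Providence, RI, 1980.

\bibitem{Mich} W.~Micha\l owski, \emph{An explicit uniform cubic wedge for consecutive Toeplitz
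minors of the Riemann xi coefficients}, arXiv:2607.16795 (2026).

\bibitem{Thoma} E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der
abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.

\end{thebibliography}

\end{document}
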